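\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}

\newcommand{\logic}{$\mathcal{L}_{LF}$}
\newcommand{\sys}{$\mathcal{M}$}
\newcommand{\PRA}{\mathrm{PRA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\type}{\mathrm{Type}}
\newcommand{\blk}[2]{\mathbf{some}\ #1\ \mathbf{block}\ #2}
\newcommand{\seq}[2]{#1\longrightarrow\exists #2}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Tup}{\mathsf{Tup}}
\newcommand{\Vars}{\mathsf{Vars}}
\newcommand{\Dup}{\mathsf{Dup}}
\newcommand{\Ctx}{\mathsf{Ctx}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\at}{\mathbin{@}}

\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
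\newtheorem{definition}[theorem]{Definition}

\title{The Exact Strength of Twelf-Style Reasoning\\ About LF Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Twelf and its companion logic $M_2^+$ establish $\forall\exists$
properties of LF specifications by case analysis and structural
recursion. They provide no quantifiers over contexts, no further
alternation of quantifiers, and no way to say that two variables are
distinct. We determine exactly what this style of reasoning can prove.
For every LF signature and every regular world, a $\forall\exists$
statement has a proof in a core calculus for such reasoning if and only
if its arithmetization is a theorem of $\IS2$. If lexicographic orders
are disallowed, the same holds with primitive recursive arithmetic in
place of $\IS2$. Moreover, every valid statement has a proof from a
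single true lemma about the natural numbers. As is customary, proofs may
introduce auxiliary type families and may attach extra hypotheses to the
blocks of a world; we show that the latter provision cannot be dropped.
The main step is the construction, inside the calculus and for an
arbitrary dependently typed signature, of translations in both directions
between higher-order terms and well-typed first-order codes.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Edinburgh Logical Framework LF~\cite{hhp} represents an object system
by a signature, its judgements by dependent types and its derivations by
terms. Binding and hypothetical reasoning are delegated to the
abstractions and contexts of LF itself. Properties of the object system
thereby become properties of typing in LF, and some means beyond LF is
needed to prove them. The best established one is the totality checking
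of Twelf~\cite{twelf}, which has a logical counterpart in
$M_2^+$~\cite{schurmann}. It uses case analysis and structural recursion
to show that, in every context of a prescribed regular shape, for all
terms of certain types there exist terms of certain other types.

This method is austere. Every lemma must have the same $\forall\exists$
form as the theorem. The ambient context cannot be named or traversed.
No judgement can express the distinctness of two variables, because LF
judgements are preserved under substitution. Such restrictions are among
the motivations for richer systems like Beluga~\cite{beluga} and the
logic \logic\ of Nadathur and Southern~\cite{ns}. They plainly limit what
can be \emph{stated}. Whether they also limit which $\forall\exists$
statements can be \emph{proved} has been studied one obstacle at a time,
for instance for normalization~\cite{abel}, for logical
relations~\cite{slr} and for dependent contexts~\cite{crary}. To our
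knowledge there has been no general completeness theorem.

This paper provides one. We describe a small calculus \sys\ whose rules
are the basic steps of totality checking. The validity of a statement
$\varphi$ is expressed by a $\Pi_2$ sentence $\varphi^\#$ of arithmetic.
We prove the following for every signature, regular world and statement.
\begin{enumerate}
\item $\varphi$ has a proof in \sys\ from $\varphi^\#$, taken as a lemma
about numbers. Thus every valid statement follows from one true numerical
lemma (Theorem~\ref{th:reduction}).
\item $\varphi$ has a proof in \sys\ if and only if
$\IS2\vdash\varphi^\#$. It has a proof without lexicographic orders if
and only if $\PRA\vdash\varphi^\#$ (Theorem~\ref{th:main}).
\item $\varphi$ has a proof in \sys\ from the totality of a fast-growing
function $F_\alpha$ with $\alpha<\varepsilon_0$ if and only if
$\PA\vdash\varphi^\#$ (Theorem~\ref{th:relative}).
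\end{enumerate}
An arithmetical proof of $\varphi^\#$ may treat contexts as lists, relate
several of them, compare variables, use arbitrarily complex lemmas and
argue classically. All of these devices can therefore be eliminated. The
only thing that can keep a valid statement from being provable is the
strength of the induction it requires.

The difficult part is the first item. We must show \emph{within} \sys\
that arbitrary higher-order inputs have well-typed first-order codes, and
that well-typed codes can be turned back into terms. We can neither
enumerate the ambient context nor test its variables for equality. We
therefore give each occurrence of an ambient variable a number of its
own. The resulting code may be ill-typed, since dependent types can force
two occurrences to coincide. We prove that any such failure yields
positive evidence that two of the numbered variables are equal. The two
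can then be merged, and after finitely many merges the code is well-typed.

Section~\ref{sec:lf} fixes the notions from LF and arithmetic that we
need. Section~\ref{sec:system} presents \sys\ and proves its soundness in
arithmetic. Section~\ref{sec:internal} develops some general means for
working inside \sys, and Section~\ref{sec:codes} uses them to relate
terms to codes. Section~\ref{sec:complete} proves the main theorems, and
Section~\ref{sec:conclusion} discusses related work.

\section{LF and the Statement of Meta-Theorems}\label{sec:lf}

We first recall canonical LF and then describe the statements whose
provability is at issue. The last subsection expresses their validity in
arithmetic and lists the results about arithmetic on which we rely.

\subsection{Canonical LF}\label{ssec:lf}

We use canonical LF, in which terms are $\beta$-normal and $\eta$-long
and substitution is hereditary; see \cite{hl} and
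\cite[Section~2]{ns}. A type has the form $\Pi\Delta.\,a\,\vec N$, where
$\Delta$ is a sequence of declarations. The type family $a$ is its
\emph{target}. A term has the form $\lambda\vec y.\,h\,\vec M$, where the
\emph{head} $h$ is a constant or a variable. The \emph{size} of a term is
the number of occurrences of heads in it.

A \emph{telescope} over a context $\Gamma$ is a sequence $\Delta$ such
that $\Gamma,\Delta$ is a well-formed context. We write
$\Gamma\vdash\sigma:\Delta$ if $\sigma$ is a tuple of terms each of which
has the corresponding type in $\Delta$, instantiated with the preceding
terms. Simultaneous substitution is written $E[\sigma]$. A variable used
as a term stands for its $\eta$-expansion, and a telescope used as a
tuple stands for its variables. If $\Delta$ is a telescope over
$\Gamma,\Xi$, then $\Pi\Xi.\Delta$ is the telescope over $\Gamma$
obtained by \emph{raising}~\cite{miller}: each $z:A$ becomes
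$z:\Pi\Xi.A$, and later occurrences of $z$ become $z\,\Xi$.

We use without comment the weakening, strengthening and substitution
properties of typing, and the identity and composition laws for
substitution. We also use the following description of typing, in which
$\vec y$ lists the variables of $\Delta$.
\begin{quote}
$(\ast)$\quad
$\lambda\vec y.\,h\,\vec M$ has the well-formed type
$\Pi\Delta.\,a\,\vec N$ in $\Gamma$ if and only if the signature or
$\Gamma,\Delta$ gives $h$ a type $\Pi\Delta'.\,a\,\vec N'$ such that
$\Gamma,\Delta\vdash\vec M:\Delta'$ and $\vec N'[\vec M]=\vec N$.
\end{quote}

\subsection{Worlds and Statements}

Let $\Sigma$ be a finite well-formed signature.

\begin{definition}
A \emph{block} $B$ has the form $\blk{\Phi_B}{\Delta_B}$, where
$\Phi_B,\Delta_B$ is a well-formed context and $\Delta_B$ is nonempty. An
\emph{instance} of $B$ over $\Gamma$ consists of \emph{parameters}
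$\Gamma\vdash\sigma:\Phi_B$ and a fresh copy of $\Delta_B[\sigma]$. A
\emph{world} $W$ is a finite set of blocks. A \emph{$W$-context} is a
finite sequence of instances of blocks of $W$, each over the context
formed by the earlier ones. The block and the parameters of each instance
are kept as part of the data.
\end{definition}

\begin{definition}
A \emph{statement} has the form $\forall\Delta.\exists\Theta$, where
$\Delta,\Theta$ is a well-formed context. It is \emph{valid in $W$} if,
for every $W$-context $G$ and every $G\vdash\sigma:\Delta$, there is a
$\tau$ with $G\vdash(\sigma,\tau):(\Delta,\Theta)$.
\end{definition}

For example, the uniqueness of typing considered in \cite{ns} is the
statement
\[
\forall(e{:}\mathit{tm},\ t_1{:}\mathit{tp},\ t_2{:}\mathit{tp},\
d_1{:}\mathit{of}\,e\,t_1,\ d_2{:}\mathit{of}\,e\,t_2).\
\exists(d{:}\mathit{eq}\,t_1\,t_2)
\]
in the world with the one block
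$\blk{t{:}\mathit{tp}}{x{:}\mathit{tm},\,y{:}\mathit{of}\,x\,t}$. In
general, statements correspond to the $\forall\exists$ formulas of
\logic\ with one leading context quantifier, except that the parameters
of our blocks carry LF types, as they do in Twelf. The \emph{closed
world} $W=\emptyset$ gives statements about closed terms.

We need a simple form of subordination. Call a set $\mathcal F$ of
families \emph{closed}, relative to a signature and a world, if every
constant and every declaration in some $\Delta_B$ that has its target in
$\mathcal F$ has a type that mentions only families in $\mathcal F$.

\begin{lemma}\label{lem:closed}
Let $\mathcal F$ be closed and let $A$ mention only families in
$\mathcal F$. If $M$ has type $A$ in a $W$-context, then all constants
and free variables of $M$ have their targets in $\mathcal F$.
\end{lemma}
\begin{proof}
We use induction on $M$ and $(\ast)$, allowing the context to be extended
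by variables whose types mention only families in $\mathcal F$. The head
has its target in $\mathcal F$, so its type mentions only such families.
The same holds for the types of its arguments, since substitution does
not alter the families in a type.
\end{proof}

\subsection{The Arithmetization of Validity}\label{ssec:arith}

We number variables by de Bruijn levels. A \emph{code over $n$} is an
expression $\lambda^kR$, where $R$ is an atomic code over $n+k$. An
\emph{atomic code over $n$} is an expression $h\,M_1\cdots M_m$, where
$h$ is a constant or a number less than $n$ and the $M_i$ are codes over
$n$. Codes are identified with their G\"odel numbers.

A \emph{substitution code} $\theta$ from $n$ to $n'$ assigns to each
$i<n$ either a variable less than $n'$ or a code over $n'$. It is a
\emph{renaming} if it assigns only variables. Its application is the
partial operation given by
\[
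\begin{array}{rcll}
(\lambda^kR)[\theta]&=&\lambda^k(R[\theta^+]),\\
(h\,\vec M)[\theta]&=&h'\,(\vec M[\theta])
 &\mbox{if $h=h'$ is a constant or $\theta(h)=h'$ is a variable,}\\
(h\,\vec M)[\theta]&=&R[\mathrm{id},\vec M[\theta]]
 &\mbox{if $\theta(h)=\lambda^mR$ and $\vec M$ has length $m$.}
\end{array}
\]
Here $\theta^+$ sends $n+j$ to $n'+j$ for $j<k$. Elsewhere it agrees with
$\theta$, except that its codes are \emph{weakened}, that is, renamed
along the inclusion of $n'$ in $n'+k$. We usually leave weakening
implicit.

We write $\PRA$ for first-order arithmetic with symbols for all primitive
recursive functions and with quantifier-free induction. Its extensions by
$\Sigma_n$ induction and by full induction are $\IS n$ and
$\PA$~\cite{hp}. In any one of our arguments, all the types that occur
are substitution instances of finitely many fixed types. The induction on
simple types that underlies hereditary substitution is then a finite
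unfolding, and what remains is induction on syntax. Typing is therefore
primitive recursive, and the facts of Section~\ref{ssec:lf} are provable
in $\PRA$. Written out in terms of codes, the validity of $\varphi$ in
$W$ is a $\Pi_2$ sentence. We denote it by $\varphi^\#$, leaving $\Sigma$
and $W$ implicit. We take $\Pi_2$ sentences in the form
$\forall m\exists n.\,t(m,n)=0$.

The fast-growing functions are defined by $F_0(x)=x+1$,
$F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$ and $F_\lambda(x)=F_{\lambda[x]}(x)$.
The fundamental sequences are the usual ones, with
$(\beta+\omega^{j+1})[x]=\beta+\omega^j(x+1)$. The relation
$F^i_\alpha(x)=y$ is primitive recursive, and $\IS1$ proves the recursion
equations whenever the values involved exist~\cite{sommer}. Put
$\omega_1=\omega$ and $\omega_{n+1}=\omega^{\omega_n}$. We use three
classical results.
\begin{description}
\item[(A1)] If $\IS1\vdash\forall m\exists n.\,t(m,n)=0$, then
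$t(m,u(m))=0$ is derivable in the quantifier-free calculus of $\PRA$ for
some term $u$. This remains true if a free function symbol is added to
the initial functions of both theories. (Parsons~\cite{parsons}; the
proof in \cite{ferreira} is unaffected by the extra symbol.)
\item[(A2)] If $\chi$ is $\Pi_2$ and $\PRA$ proves $\chi(0)$ and
$\forall n.\,(\chi(n)\to\chi(n+1))$, then $\PRA\vdash\forall n.\,\chi(n)$.
(Parsons~\cite{parsons}; see also \cite{beklemishev}.)
\item[(A3)] For $n\geq2$, every $\Pi_2$ theorem of $\IS n$ follows in
$\IS1$ from the totality of $F_\alpha$ for some $\alpha<\omega_n$. (This
is the conservation form of the theorem of Paris~\cite{paris} on initial
segments; see Sommer~\cite[Section~5]{sommer}.)
\end{description}

\section{A Proof System for Meta-Theorems}\label{sec:system}

We now describe \sys. Its ingredients are taken from existing work:
splitting from coverage checking~\cite{coverage}, calls under new blocks
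from $M_2^+$~\cite{schurmann}, and the subterm order from termination
checking~\cite{rp,pientka}. We use a modest version of each, which makes
the completeness theorem stronger. After presenting the rules, we show
that their soundness can be established in $\IS2$.

\subsection{Sequents and Splitting}

A \emph{sequent} in the world $W$ has the form $\seq\Psi\Theta$. Here
$\Psi$ is a context in which some segments are designated as instances of
blocks of $W$, and $\Theta$ is a telescope over $\Psi$. The variables of
the designated instances are \emph{rigid} and the others are
\emph{flexible}. A \emph{grounding} of $\Psi$ is a $W$-context $G$ with a
tuple $G\vdash\gamma:\Psi$ that maps each designated instance of a block
$B$ with parameters $\sigma$, variable by variable, onto an instance of
$B$ in $G$ with parameters $\sigma[\gamma]$. Two designated instances may
have the same image.

Let $x:\Pi\Xi.\,a\,\vec N$ be flexible in $\Psi$. A \emph{candidate head}
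for $x$ is an $h:\Pi\Delta.\,a\,\vec N'$ that is a constant, a variable
of $\Xi$, or a variable of $\Delta_B$ for some $B\in W$. For each
candidate we form a unification problem. If $h$ comes from a block $B$,
we append to $\Psi$ a fresh flexible copy of $\Phi_B$ and a designated
instance of $B$ with these parameters. In all cases we then append
$\Pi\Xi.\Delta$, with fresh flexible variables $\vec z$, and pose the
equations
\[
\lambda\Xi.\,\vec N=\lambda\Xi.\,\vec N'[\vec z\;\Xi]
\qquad\mbox{and}\qquad
x=\lambda\Xi.\,h\,(\vec z\;\Xi).
\]
Call a head rigid if it is a constant, a bound variable or a rigid
variable. The equations may be transformed by the following steps, in any
order and with either orientation.
\begin{enumerate}
\item[(a)] Delete an equation with identical sides, pass under an
abstraction on both sides, or decompose an equation whose sides have the
same rigid head.
\item[(b)] Given $X\,\vec y=R$, substitute $\lambda\vec y.R$ for $X$
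throughout. Here $X$ must be flexible and not occur in $R$, and $\vec y$
must be distinct bound variables that include all those occurring free in
$R$.
\item[(c)] If the two heads are the variables at the same position in two
designated instances of the same block, identify these instances and add
equations between their parameters.
\item[(d)] Fail if the two heads are rigid and distinct and (c) does not
apply. Fail also on $X\,\vec y=R$, with $X$ flexible and $\vec y$ bound
variables, if another bound variable occurs free in $R$ with only
abstractions and rigid heads above it.
\end{enumerate}

\begin{definition}
We say that $x$ \emph{can be split} if, for each candidate $h$, these
steps either lead to failure or remove all the equations. In the second
case let $\theta_h$ be the accumulated substitution. We require that the
remaining variables, with $\theta_h$ applied to their types, can be
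arranged as a context $\Psi_h$ in which the designated instances are
still instances and for which $\Psi_h\vdash\theta_h:\Psi$. The pairs
$(\Psi_h,\theta_h)$ are the \emph{cases} of the split.
\end{definition}

\begin{lemma}\label{lem:cover}
For every grounding $(G,\gamma)$ of $\Psi$ there are a case
$(\Psi_h,\theta_h)$ and a grounding $(G,\gamma')$ of $\Psi_h$ with
$\gamma=\theta_h[\gamma']$. For each fixed split, this is provable in
$\PRA$.
\end{lemma}
\begin{proof}
By $(\ast)$, the head of $\gamma(x)$ determines a candidate $h$ and an
extension of $\gamma$ to the appended variables that solves the
equations. Steps (a)--(c) preserve the property that this extension
solves the equations and is unchanged by composition with the accumulated
substitution. For (c), the reason is that each variable of $G$ belongs to
exactly one instance. The equations in (d) have no solution of this kind,
so failure cannot occur. We take $\gamma'$ to be the restriction to the
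remaining variables.
\end{proof}

\subsection{The Proof Rules}

\begin{figure}[tbh]
\[
\infer[\mbox{\sl return}]{\seq\Psi\Theta}{\Psi\vdash\tau:\Theta}
\qquad\qquad
\infer[\mbox{\sl split}]{\seq\Psi\Theta}
 {\{\,\seq{\Psi_h}{\Theta[\theta_h]}\mid
   (\Psi_h,\theta_h)\mbox{ a case of the split}\,\}}
\]
\[
\infer[\mbox{\sl call }\ \forall\Delta'.\exists\Theta']{\seq\Psi\Theta}
 {\Psi,\Xi\vdash\sigma:\Delta' &\quad
  \seq{\Psi,\ \Pi\Xi.\Theta'[\sigma]}{\Theta}}
\]
\caption{The Rules of \sys}\label{fig:rules}
\end{figure}

The rules appear in Figure~\ref{fig:rules}. In {\sl call}, $\Xi$ is a
possibly empty sequence of instances of blocks of the current world. The
raising in this rule may take subordination into account. Specifically,
if the type of an output mentions only families in a closed set
$\mathcal F$, then declarations of $\Xi$ with targets outside
$\mathcal F$ may be omitted when raising that output, provided that the
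result is well-formed.

Let $\trianglelefteq$ be the least preorder on terms such that
$N\,y\trianglelefteq N$ when $y$ is rigid or is declared in $\Xi$, and
$N_i\trianglelefteq h\,N_1\cdots N_n$ when $h$ is a constant or a rigid
variable. The comparison is \emph{strict} if it uses the second clause.

\begin{definition}
A \emph{development} is a finite sequence of groups. A \emph{group}
consists of a world $W$, a number $k\geq0$, finitely many statements
$\forall\Delta_i.\exists\Theta_i$ each with a list of $k$ \emph{induction
variables} from $\Delta_i$, and derivations in $W$ of the sequents
$\seq{\Delta_i}{\Theta_i}$, all of whose variables are flexible. Each
call must be of one of two kinds.
\begin{enumerate}
\item It is to a statement of an earlier group whose world contains $W$.
\item It is to a statement of the same group, and its $k$ induction
arguments are lexicographically smaller, in the strict subterm order,
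than the current ones. The current ones are the induction variables of
$\Delta_i$ under the substitutions made by the preceding splits.
\end{enumerate}
A group or development is \emph{simple} if $k\leq1$ throughout.
\end{definition}

A Twelf proof normally declares auxiliary judgements and adds hypotheses
about them to the blocks of the world. The next definition provides for
this. An \emph{extension} of $\Sigma$ adds new families, and new
constants whose targets are new families. An \emph{enrichment} $W^+$ of
$W$ replaces each block $B$ by a block
$\blk{\Phi_B,\Phi'_B}{\Delta_B,\Delta'_B}$ over the extension, where the
targets in $\Delta'_B$ are new families.

\begin{definition}\label{def:proof}
A \emph{proof} of $\varphi$ in $W$ consists of an extension of $\Sigma$,
an enrichment $W^+$ of $W$, and a development that derives, in the world
$W^+$, both $\varphi$ and $\forall\Phi_B.\exists\Phi'_B$ for each
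$B\in W$. A proof \emph{from axioms} may also call the given axioms.
\end{definition}

The additional statements ensure that the new parameters can always be
supplied. In the closed world there is nothing to enrich, and a proof is
just a development over an extension of $\Sigma$.

\subsection{Soundness Within Arithmetic}

\begin{theorem}\label{th:sound}
If $\varphi$ has a proof in $W$, then $\IS2\vdash\varphi^\#$. If the
proof is simple, then $\PRA\vdash\varphi^\#$. If it is a proof from
axioms, then $\varphi^\#$ follows in $\IS2$ from the validity of those
axioms.
\end{theorem}
\begin{proof}
We first show, one group at a time, that the statements of the
development are provably valid. The \emph{measure} of an input is the
$k$-tuple of the sizes of its induction arguments. For each sequent
$\seq\Psi\Theta$ in the group, we claim that $\PRA$ proves the following
from the validity of the earlier statements and axioms.
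\begin{quote}
$(\dagger)$\quad Let $(G,\gamma)$ be a grounding of $\Psi$. If the
statements of the group hold, in all $W$-contexts, for all inputs whose
measure is lexicographically below that of the current arguments under
$\gamma$, then $\Theta[\gamma]$ is inhabited in $G$.
\end{quote}
This is shown by an external induction on the derivation. For {\sl
return} we use the substitution property, and for {\sl split} we use
Lemma~\ref{lem:cover}. For {\sl call}, we apply the called statement to
$\sigma[\gamma]$ in the $W$-context $G,\Xi[\gamma]$. A recursive call has
smaller measure: applying a term to a variable does not change its size,
and $\gamma$ maps rigid variables to variables. Abstracting the outputs
over $\Xi[\gamma]$ extends $\gamma$ to a grounding of the premise. Any
omissions in the raising are justified by Lemma~\ref{lem:closed} and
strengthening.

The assertion that the statements hold for all inputs of measure
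$(s_1,\ldots,s_k)$ is $\Pi_2$. By $(\dagger)$ at the roots, it follows
for all measures by $k$ nested $\Pi_2$ inductions, and these are
available in $\IS2$. If $k=1$, let $\chi(n)$ say that the statements hold
for inputs of measure less than $n$. Then (A2) gives their validity in
$\PRA$.

It remains to pass from $W^+$ to $W$. Let $G$ be a $W$-context. By
$\Sigma_1$ induction on its length, using the validity of the statements
$\forall\Phi_B.\exists\Phi'_B$, we can enrich its instances one at a time
to obtain a $W^+$-context $G^+$. An input in $G$ is also one in $G^+$,
and so has an output there. The families of $\Sigma$ form a closed set.
By Lemma~\ref{lem:closed} and strengthening, the output is therefore
well-typed in $G$ over $\Sigma$. In the simple case, the use of
$\Sigma_1$ induction is removed by (A1).
\end{proof}

Enrichment cannot be left out of Definition~\ref{def:proof} if
completeness is wanted for all worlds.

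\begin{theorem}\label{th:enrich}
There are $\Sigma$, $W$ and $\varphi$ such that $\PRA\vdash\varphi^\#$,
but no development over an extension of $\Sigma$ derives $\varphi$ in $W$
itself.
\end{theorem}
\begin{proof}
Let $\Sigma$ declare $a:\type$, $r:a\to a\to\type$, $g:a\to\type$ and
\[
c:a,\qquad g_0:g\,c,\qquad
g_1:\Pi x{:}a.\,\Pi y{:}a.\,r\,x\,y\to g\,y\to g\,x .
\]
Let $W$ consist of $\blk{y{:}a}{x{:}a,\,u{:}r\,x\,y}$, and let $\varphi$
be $\forall x{:}a.\,\exists d{:}g\,x$. A primitive recursion along the
context shows that $\varphi$ is valid.

Now relax the notion of a $W$-context by allowing the parameters of an
instance to be typed in the whole context, which must still be
well-formed. Lemmas~\ref{lem:closed} and~\ref{lem:cover} and the argument
for $(\dagger)$ are unaffected. Every statement of a development is
therefore valid for the relaxed contexts. One such context is
$x{:}a,\,u{:}r\,x\,x$. In it, every term of type $g\,x$ has the form
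$g_1\,x\,x\,u\,d$ with $d$ a smaller term of the same type. Hence there
is no such term.
\end{proof}

\section{Reasoning Within the Proof System}\label{sec:internal}

The derivations that we need are too large to display. This section
justifies presenting them as ordinary arguments in a positive fragment of
first-order logic that includes arithmetic. None of the worlds that we
use will declare a variable whose target is a family introduced by the
methods of this section.

\subsection{Formulas and Definitions}

We read a telescope as the assertion that it is inhabited, and call it a
\emph{formula}. Conjunction and existential quantification are then
concatenation, and a statement is a universally quantified implication
between formulas. Given formulas $\Theta_1,\ldots,\Theta_m$ over $\Phi$,
the \emph{definition}
\[
P\,\Phi\ :=\ \Theta_1\vee\cdots\vee\Theta_m
\]
declares a family $P:\Pi\Phi.\type$ with constants of types
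$\Pi\Phi.\Pi\Theta_j.\,P\,\Phi$. Definitions may be mutually recursive.
The constants \emph{fold} a definition. A hypothesis $P\,\sigma$ can
always be split, since step (b) assigns $\sigma$ to the fresh copy of
$\Phi$, and this \emph{unfolds} the definition. In this way we obtain
disjunction, falsehood (when $m=0$) and, by recursion, universal
quantification over the numbers below a bound. We give a defined family
only the parameters that its body needs.

We use a type $\nat$ with zero and successor, a type $\val$ described in
the next section, and a type of lists of values that grow at the right.
Each has an equality family whose only constructor is reflexivity.
Splitting an equality between two variables identifies them. This gives,
for each formula, a lemma for the replacement of equals. Splitting also
shows that constructors are injective and disjoint. We write $|\rho|$ for
the length of a list, $\rho(i)$ for its entry at position $i\geq0$,
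$\rho_{<i}$ for its prefix of length $i$, and $\rho\cdot\rho'$ for
concatenation. These are defined relations whose elementary properties
follow by simple inductions, and we use functional notation for them.

To argue by \emph{induction on a numerical quantity} is to add an input
$n$, with the hypothesis that the quantity is less than $n$, to split
$n$, and to make recursive calls with its predecessor. This yields a
simple group.

\subsection{Reasoning in the Scope of New Blocks}

Let $\Xi$ be a sequence of instances of blocks over $\Psi$. We say that a
formula $\Theta$ holds \emph{in the scope of $\Xi$} if we have
inhabitants of $\Pi\Xi.\Theta$. Objects and facts that do not depend on
$\Xi$ are said to be \emph{outside} the scope. They are also available
inside it.

\begin{lemma}\label{lem:scope}
An argument that consists of folding, unfolding and calls can be carried
out in the scope of $\Xi$, and its case distinctions become case
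distinctions of the enclosing derivation. A number obtained in the scope
is equal there to a number obtained outside it.
\end{lemma}
\begin{proof}
Folding is done under $\lambda\Xi$. A hypothesis $\Pi\Xi.\,P\,\sigma$ can
be split just as $P\,\sigma$ can, because neither $\Xi$ nor the world
supplies a candidate head. Calls under $\Xi$ are provided by the rule.
For the last claim we call $\forall n.\exists m.\,n=m$ under $\Xi$. The
set $\{\nat\}$ is closed, so $m$ need not be raised.
\end{proof}

Any other step that we take in a scope is understood to have been proved
beforehand as a lemma, which is then called.

\subsection{Arithmetic in the Proof System}

The graph of each primitive recursive function has a definition that
follows its defining equations. A $\Pi_2$ sentence
$\psi=\forall m\exists n.\,t(m,n)=0$ thus has a \emph{numerical
statement}, with input $m:\nat$ and with outputs $n:\nat$ and evidence
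that $t(m,n)=0$. By induction on the definition of $t$, $\IS1$ proves
that the defined graph is inhabited exactly at the true values of $t$.
Hence it proves that the numerical statement is valid if and only if
$\psi$ holds. By a proof \emph{from $\psi$} we mean one that has this
statement as an axiom, in worlds that declare no variables of the
arithmetical families.

\begin{lemma}\label{lem:arith}
The numerical statement of every $\Pi_2$ theorem of $\IS1$ has a simple
development. If $\psi$ is $\Pi_2$, then the numerical statement of every
$\Pi_2$ theorem of $\IS1+\psi$ has a simple development from that of
$\psi$.
\end{lemma}
\begin{proof}
Each graph is shown to be total and single-valued by calls to the
corresponding lemmas for earlier functions and, for a primitive
recursion, by induction on the recursion argument. A quantifier-free
formula can be expressed as an equation $t=0$, which is decided by
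splitting the value of $t$. The defining equations and the rules of
equality hold by folding, unfolding and replacement. Substitution into a
proved formula is a call, and the quantifier-free induction rule is a
simple group. All of quantifier-free $\PRA$ is therefore available, and
(A1) gives the first claim.

Let $\psi$ be $\forall x\exists y.\,t_0(x,y)=0$. Define the graph of $f$
to say that $f(x)$ is the least such $y$. It is single-valued, and it is
total by $\psi$ and bounded search. We may thus repeat the preceding
argument with $f$ as an initial function. If
$\IS1+\psi\vdash\forall m\exists n.\,t(m,n)=0$, then $\IS1$ with a free
symbol $f$ proves
\[
\forall m\,\exists n\,\exists x.\ t(m,n)=0\ \vee\ t_0(x,f(x))\neq0 .
\]
We obtain this by (A1) and refute the second alternative by the
definition of $f$.
\end{proof}

We henceforth use facts about codes that are provable in $\PRA$ without
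further comment. Note that a quantifier-free arithmetical fact about
outside numbers holds outside a scope if it holds inside. Indeed, it can
be decided outside, and its negation gives falsehood inside, which closes
the case by Lemma~\ref{lem:scope}.

The next lemma is the only place where we need a lexicographic order.

\begin{lemma}\label{lem:fast}
The numerical statement of every $\Pi_2$ theorem of $\IS2$ has a
development.
\end{lemma}
\begin{proof}
By (A3) and Lemma~\ref{lem:arith}, it suffices to derive, for each $k$,
\[
\forall a_k\ldots a_0\,i\,x.\ \exists y.\ F^i_\alpha(x)=y,
\qquad\mbox{where }\alpha=\omega^ka_k+\cdots+\omega a_1+a_0 .
\]
The induction variables are $a_k,\ldots,a_0,i$. We split $i$. If it is
zero, we return $x$. Otherwise a call with the predecessor of $i$ gives
$x'=F_\alpha^{i-1}(x)$, and it remains to find $F_\alpha(x')$. We split
$a_0,a_1,\ldots$ until we reach the first successor $a_j$. If there is
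none, the value is $x'+1$. If $j=0$, a call with the predecessor of $a_0$
gives $F^{x'+1}_{\alpha-1}(x')$. If $j>0$, a call with the predecessor of
$a_j$, and with $x'+1$ in place of $a_{j-1}$, gives $F_{\alpha[x']}(x')$.
Each call is lexicographically smaller.
\end{proof}

\section{Relating Terms to Their Codes}\label{sec:codes}

We fix $\Sigma$, $W$ and
$\varphi=\forall\Delta_\varphi.\exists\Theta_\varphi$. Each lemma of this
section asserts that finitely many statements have a \emph{simple}
development, and its proof describes that development. The first
subsection packs dependently typed data into a single type of values. The
second defines when a code denotes a value. The third shows that
well-typed codes have values, and the fourth that values have codes. The
last one reconstructs enough of the ambient context to make these codes
well-typed.

\subsection{Sorts, Values and Marks}

LF has no polymorphism, but every type that we meet is an instance of one
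of finitely many patterns. We collect these patterns first.

\begin{definition}
Form the contexts
\[
T_a=(I,\,x{:}a\,I),\qquad T_c=(x{:}A),\qquad
T_B=(\Phi_B,\Delta_B),\qquad T_\varphi=(\Delta_\varphi,\Theta_\varphi)
\]
for all families $a:\Pi I.\type$ and constants $c:A$ of $\Sigma$ and all
$B\in W$. Choose distinct variables for all the declarations in them,
including those bound by $\Pi$ at any depth. The \emph{sort} of such a
declaration is the context formed by the declarations in whose scope it
lies, followed by the declaration itself. The empty context is also a
sort.
\end{definition}

There are finitely many sorts, they are closed under prefixes, and a
nonempty sort is determined by its last variable. We always write a
nonempty sort as
\[
T=(\Phi,\ x:\Pi\Delta.\,a\,\vec N),\qquad
\Delta=(z_1{:}A_1,\ldots,z_n{:}A_n),
\]
with primes on the components of $T'$. Then $T^\circ=(\Phi,\Delta)$ is
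again a sort.

The type $\val$ of \emph{values} has one constructor of type $\Pi T.\val$
for each sort $T$. We write $[\sigma]_T$, or just $[\sigma]$, for its
application to $\sigma$, and we say that this value has sort $T$. It is
helpful to view $[\sigma,M]_T$ as the term $M$ together with the
parameters $\sigma$ of its type. We use the following operations.
\begin{itemize}
\item The \emph{prefixes} of a value are obtained by dropping components
at the right. Dropping the last component of $v$ gives $\partial v$.
\item Let $u$ have sort $(\Phi,z_1,\ldots,z_n)$, where $\Phi$ is
understood. For $0\leq k\leq n$, $u^{(k)}$ is its prefix of sort
$(\Phi,z_1,\ldots,z_k)$, and $\langle u\rangle$ is the list
$u^{(1)},\ldots,u^{(n)}$.
\item For a nonempty sort $T$ we set
\[
[\Phi,x]_T\at[\Phi,\Delta]_{T^\circ}=[\vec N,\ x\,\Delta]_{T_a}
\qquad\mbox{and}\qquad
\ind_T([\Phi,\Delta]_{T^\circ})=[\vec N].
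\]
The sort of $[\vec N]$ is the prefix $I$ of $T_a$.
\end{itemize}
Formally, each operation is a relation given by a finite disjunction over
sorts. An equation between two values built from fresh variables can be
split: it fails if the sorts differ, and otherwise it identifies the
variables. This shows that the operations are single-valued. It also
shows that, for $f$ of sort $T$, the value $f\at u$ exists exactly when
$u$ has sort $T^\circ$ and $u^{(0)}=\partial f$, and that then
\begin{equation}\label{eq:index}
\partial(f\at u)=\ind_T(u).
\end{equation}

We next declare a family $\var:\val\to\type$ that has no constants. An
inhabitant of $\var\,g$ is a \emph{mark} for $g$. If $\Delta_B$ declares
$y_1,\ldots,y_m$, then the enriched block $B^+$ is
\[
\blk{\Phi_B,\ e{:}\Pres([\Phi_B])}
    {\Delta_B,\ w_1{:}\var\,[\Phi_B,y_1],\ \ldots,\
     w_m{:}\var\,[\Phi_B,y_1,\ldots,y_m]} .
\]
The family $\Pres$ is defined in Section~\ref{ssec:contexts} and plays no
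role before then. These blocks form $W^+$. The world $W^\circ$ consists
of $W^+$ and the \emph{local} blocks
$\blk{\Phi}{x{:}A,\ w{:}\var\,[\Phi,x]}$, one for each nonempty sort
$(\Phi,x{:}A)$. We work in $W^\circ$ until Section~\ref{ssec:contexts}.

Suppose that we are given $f=[\Phi,x]_T$, or just $[\Phi]$. To
\emph{open} $T$ is to pass into the scope of the instances of local
blocks that declare $z_1,\ldots,z_n$ and their marks. In this scope we
write
\[
u_0=[\Phi,\Delta]\qquad\mbox{and}\qquad\rho^+=\rho\cdot\langle u_0\rangle .
\]
All the entries of $\langle u_0\rangle$ are marked. The families of
$\Sigma$ and the auxiliary families that do not depend on $\var$ form a
closed set. An output whose type mentions only these families can thus be
raised over $\Delta$ alone, without the marks, and we always do this.

Let $\Vars(\rho)$ say that every entry of $\rho$ is marked. Let
$\Dup(\rho)$ say that $\rho(i)=\rho(j)$ for some $i<j<|\rho|$. A
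\emph{head value} is a marked value or a value $[c]_{T_c}$.

\begin{lemma}\label{lem:values}
The following hold, where the scope is that obtained by opening $T$.
\begin{enumerate}
\item If $f$ and $f'$ have sort $T$, $\partial f=\partial f'$, and
$f\at u_0=f'\at u_0$ in the scope, then $f=f'$.
\item If, in the scope, $r$ has sort $T_a$ and $\partial r=\ind_T(u_0)$,
then there is an outside $f$ of sort $T$ such that $\partial f=[\Phi]$
and $f\at u_0=r$ in the scope.
\item If $g$ and $g'$ are head values and $g\at u=g'\at u'$, then $g=g'$
and $u=u'$. No value $[c]_{T_c}$ is marked.
\item If $\rho$ is outside and $\Dup(\rho^+)$ holds in the scope, then
$\Dup(\rho)$ holds outside.
\item If $g$ is marked in the scope, then it is equal there either to an
entry of $\langle u_0\rangle$ or to a value that is marked outside.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We reduce to $f=[\Phi,x]$ and $f'=[\Phi,x']$ and split the raised
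equality. The equations between the indices are trivial, and
$x\,\Delta=x'\,\Delta$ is solved by step (b).

(2) Splitting proves the lemma that, for all $I$, a value of sort $T_a$
with prefix $[I]$ equals $[I,y]$ for some $y:a\,I$. We call it in the
scope with $\vec N$ for $I$. Raising $y$ over $\Delta$ gives
$x:\Pi\Delta.\,a\,\vec N$, and we take $f=[\Phi,x]$.

(3) We first split any marks for $g$ and $g'$, so that their last
components $h$ and $h'$ are constants or rigid variables. We then write
$u$ and $u'$ with fresh variables $\vec z$ and $\vec z'$ for the
arguments and split the equality, starting with its last component
$h\,\vec z=h'\,\vec z'$. This fails unless the heads are the same
constant or are identified by step (c). In the latter case their
instances and parameters are identified too. Decomposition now identifies
$\vec z$ with $\vec z'$, and the equations between the indices become
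trivial. The second claim holds because a constant clashes with a rigid
variable.

(4) By Lemma~\ref{lem:scope}, the positions $i<j$ may be taken outside.
If $j<|\rho|$, we have a raised equality between two outside values, and
splitting it identifies them. If $i<|\rho|\leq j$, an outside value is
equated with some $[\Phi,z_1,\ldots,z_k]$. This fails by step (d) because
of the occurrence of $z_k$. If $|\rho|\leq i$, the two entries have
different sorts.

(5) We state the lemma with a raised flexible variable for $g$ and split
the raised mark. Its head is either one of the new marks or a mark in a
designated instance. In each case step (b) assigns to $g$ the value that
this head marks. The two possibilities are those in the claim.
\end{proof}

\subsection{The Denotation of Codes}

A list $\rho$ of values serves as an environment for codes over $|\rho|$.
For a constant $c$ we put $\rho(c)=[c]_{T_c}$.

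\begin{definition}
The relations $\Tm$ and $\At$ are defined simultaneously, by disjunctions
over the nonempty sorts:
\begin{align*}
\Tm(\rho,M,f):={}&\bigvee_T\ \exists\Phi,x,R.\quad
  f=[\Phi,x]_T\ \wedge\ M=\lambda^nR\mbox{ is a code over }|\rho|\\
 &\qquad\qquad\wedge\
  \Pi\Delta.\,\At(\rho\cdot\langle[\Phi,\Delta]\rangle,\ R,\
  [\vec N,x\,\Delta]),\\
\At(\rho,R,r):={}&\bigvee_T\ \exists h,M_1,\ldots,M_n,u.\quad
  R=h\,M_1\cdots M_n\ \wedge\ \rho(h)\mbox{ has sort }T\\
 &\qquad\qquad\wedge\ r=\rho(h)\at u\ \wedge\
  \textstyle\bigwedge_{k=1}^n\Tm(\rho,M_k,u^{(k)}).
\end{align*}
The relation $\Tup(\rho,\sigma,v)$ holds if $v$ has the nonempty prefixes
$v_1,\ldots,v_p$, in order of length, $\sigma$ is a tuple of codes
$M_1,\ldots,M_p$, and $\Tm(\rho,M_k,v_k)$ holds for each $k$.
\end{definition}

These relations do not depend on $\var$. Consequently,
$\Tm(\rho,\lambda^nR,f)$ holds exactly when $\At(\rho^+,R,f\at u_0)$
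holds after opening the sort of $f$. Moreover, the evidence for $\Tm$
contains an LF function on $\Delta$, which can be applied to arbitrary
terms. This gives
\begin{equation}\label{eq:inst}
\Tm(\rho,\lambda^nR,f)\ \mbox{ implies }\
\At(\rho\cdot\langle u\rangle,R,f\at u)\ \mbox{ whenever $f\at u$ exists.}
\end{equation}
In the inductions below, the number of arguments of a head is bounded by
a fixed constant. Applying the induction hypothesis to each argument thus
takes a fixed number of calls and needs no inner induction.

Say that a substitution code $\theta$ from $|\rho|$ to $|\rho'|$
\emph{carries} $\rho$ to $\rho'$ if, for each $i<|\rho|$, either
$\theta(i)$ is a variable $j$ and $\rho'(j)=\rho(i)$, or $\theta(i)$ is a
code and $\Tm(\rho',\theta(i),\rho(i))$.

\begin{lemma}\label{lem:subst}
Let $\theta$ carry $\rho$ to $\rho'$. If $\Tm(\rho,M,f)$ and $M[\theta]$
is defined, then $\Tm(\rho',M[\theta],f)$. The same holds for $\At$.
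\end{lemma}
\begin{proof}
We prove both claims by induction on the height of the computation of the
substitution. The argument is made twice, first for renamings and then in
general.

For $\Tm$, let $M=\lambda^nR$ and open the sort of $f$. Then $\theta^+$
carries $\rho^+$ to $(\rho')^+$. For a renaming this is immediate. In
general it follows by applying the result for renamings to weaken the
codes in $\theta$. The induction hypothesis gives
$\At((\rho')^+,R[\theta^+],f\at u_0)$, as required.

For $\At$, let $R=h\,\vec M$ and $r=\rho(h)\at u$. The induction
hypothesis gives $\Tm(\rho',M_k[\theta],u^{(k)})$ for each $k$. If $h$ is
a constant or $\theta(h)$ is a variable, we fold the definition.
Otherwise $\theta(h)=\lambda^nR_0$, and \eqref{eq:inst} gives
$\At(\rho'\cdot\langle u\rangle,R_0,r)$. The substitution code
$(\mathrm{id},\vec M[\theta])$ carries $\rho'\cdot\langle u\rangle$ to
$\rho'$. Its application to $R_0$ is a subcomputation whose result is
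$R[\theta]$, so the induction hypothesis applies once more.
\end{proof}

\begin{lemma}\label{lem:unique}
If $f$ and $f'$ have the same sort, $\partial f=\partial f'$,
$\Tm(\rho,M,f)$ and $\Tm(\rho,M,f')$, then $f=f'$. Hence, if $v$ and $v'$
have the same sort, $\Tup(\rho,\sigma,v)$ and $\Tup(\rho,\sigma,v')$,
then $v=v'$.
\end{lemma}
\begin{proof}
We use induction on the size of $M=\lambda^n(h\,\vec M)$. After opening,
we have $f\at u_0=\rho^+(h)\at u$ and $f'\at u_0=\rho^+(h)\at u'$ for
some $u$ and $u'$ with $u^{(0)}=u'^{(0)}$. The induction hypothesis for
$M_1,M_2,\ldots$ successively gives $u^{(k)}=u'^{(k)}$. Thus $u=u'$, and
Lemma~\ref{lem:values}(1) gives $f=f'$. The second claim follows one
component at a time.
\end{proof}

The next lemma says that the code of a fixed LF term denotes that term.
It is a scheme, of which we use only finitely many instances.

\begin{lemma}\label{lem:quote}
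Fix a context $\Psi$ over $\Sigma$ and an explicit list $\rho$ of values
$[\sigma_i,x_i]$ over $\Psi$, where the $x_i$ are distinct variables. Let
$\Psi\vdash(\sigma,M):T$, with the free variables of $M$ among the $x_i$,
and let $\ulcorner M\urcorner$ be the code of $M$ in which $x_i$ has the
number $i$. Then $\Tm(\rho,\ulcorner M\urcorner,[\sigma,M])$ holds for
all $\Psi$.
\end{lemma}
\begin{proof}
We use an external induction on $M=\lambda\vec y.\,h\,\vec M$. Over
$\Psi,\Delta[\sigma]$, the list
$\rho^+=\rho\cdot\langle[\sigma,\vec y]\rangle$ again has the required
form. Let $\rho^+(h)=[\sigma',h]_{T'}$. By $(\ast)$, the tuple
$(\sigma',\vec M)$ has type $(T')^\circ$, and the values
$[\sigma',h]\at[\sigma',\vec M]$ and $[\sigma,M]\at[\sigma,\vec y]$ are
the same LF term. We call the statements for the $M_k$ in the scope of
$\vec y$ and fold the two definitions.
\end{proof}

\begin{lemma}\label{lem:index}
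Let $u$ have sort $T^\circ$ and let $\Tup(\rho,\sigma,u)$. If the tuple
of codes $\vec N[\sigma]$ is defined, then
$\Tup(\rho,\vec N[\sigma],\ind_T(u))$.
\end{lemma}
\begin{proof}
We split to get $u=[\Phi,\Delta]$. Let $\rho_u$ list all the nonempty
prefixes of $u$. Lemma~\ref{lem:quote} gives
$\Tup(\rho_u,\ulcorner\vec N\urcorner,\ind_T(u))$. The hypothesis says
that $\sigma$ carries $\rho_u$ to $\rho$, so Lemma~\ref{lem:subst}
applies.
\end{proof}

\subsection{From Well-Typed Codes to Values}

A \emph{sorted context} $\Gamma$ is a number that codes a list of pairs
$(T_i,\sigma_i)$, where $T_i=(\Phi,x{:}A)$ is a nonempty sort and
$\sigma_i$ is a tuple of codes of type $\Phi$ in the preceding part of
$\Gamma$. It represents the LF context in which variable $i$ has the type
$A[\sigma_i]$. We write $\rho\models\Gamma$ if $\Gamma$ is a sorted
context of length $|\rho|$ and, for each $i$, the entry $\rho(i)$ has
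sort $T_i$ and $\Tup(\rho_{<i},\sigma_i,\partial\rho(i))$ holds.

Each head $h$ has a sort $T'$ and parameters $\sigma'$ in $\Gamma$. For a
variable $i$ these are $T_i$ and the weakening of $\sigma_i$. For a
constant $c$ they are $T_c$ and the empty tuple. If $\rho\models\Gamma$,
then Lemma~\ref{lem:subst} shows that
\begin{equation}\label{eq:head}
\rho(h)\mbox{ has sort }T'\qquad\mbox{and}\qquad
\Tup(\rho,\sigma',\partial\rho(h)).
\end{equation}

Let $(\Phi,z_1,\ldots,z_n)$ be a sort and let $\Gamma\vdash\sigma:\Phi$.
We extend $\Gamma$ to a sorted context $\Gamma^+$ by $n$ variables. The
$k$th has sort $(\Phi,z_1,\ldots,z_k)$, and its parameters are $\sigma$
followed by the $\eta$-expansions of the first $k-1$ new variables. We
write $\sigma^+$ for $\sigma$ followed by the $\eta$-expansions of all
$n$ of them. By repeating this construction for the sorts $T_B$, we
regard every $W$-context as a sorted context.

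\begin{lemma}\label{lem:extend}
In this situation, let $\rho\models\Gamma$, let $u$ have sort
$(\Phi,z_1,\ldots,z_n)$, and let $\Tup(\rho,\sigma,u^{(0)})$. Then
$\rho\cdot\langle u\rangle\models\Gamma^+$ and
$\Tup(\rho\cdot\langle u\rangle,\sigma^+,u)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:quote} with $\Psi$ any nonempty sort $(\Phi',x')$,
with the one-entry environment $[\Phi',x']$ and with $M=x'$. After
renaming, this shows that in any environment the $\eta$-expansion of a
variable denotes the entry for that variable. Both claims follow from
this fact and from weakening $\sigma$ by Lemma~\ref{lem:subst}.
\end{proof}

\begin{lemma}\label{lem:eval}
Let $\rho\models\Gamma$ and $\Gamma\vdash(\sigma,M):T$. If $v$ has sort
$\Phi$ and $\Tup(\rho,\sigma,v)$, then there is an $f$ of sort $T$ with
$\partial f=v$ and $\Tm(\rho,M,f)$.
\end{lemma}
\begin{proof}
We use induction on the size of $M=\lambda^n(h\,\vec M)$. We write
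$v=[\Phi]$ and open $T$. By Lemma~\ref{lem:extend},
$\rho^+\models\Gamma^+$ and $\Tup(\rho^+,\sigma^+,u_0)$. Let $h$ have
sort $T'$ and parameters $\sigma'$ in $\Gamma^+$. By $(\ast)$,
\begin{equation}\label{eq:typing}
\Gamma^+\vdash(\sigma',\vec M):(T')^\circ,\qquad a'=a,\qquad
\vec N'[\sigma',\vec M]=\vec N[\sigma^+].
\end{equation}
Starting from \eqref{eq:head}, we apply the induction hypothesis to
$M_1,M_2,\ldots$ in turn. This gives a value $u$ of sort $(T')^\circ$
with $u^{(0)}=\partial\rho^+(h)$ and $\Tup(\rho^+,(\sigma',\vec M),u)$.
The value $r=\rho^+(h)\at u$ has sort $T_a$ and satisfies
$\At(\rho^+,h\,\vec M,r)$.

By Lemma~\ref{lem:index} and \eqref{eq:typing}, the values $\ind_{T'}(u)$
and $\ind_T(u_0)$ are denoted by the same tuple of codes. They are
therefore equal by Lemma~\ref{lem:unique}. By \eqref{eq:index} we have
$\partial r=\ind_T(u_0)$. Lemma~\ref{lem:values}(2) now supplies an $f$
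with $\partial f=v$ and $f\at u_0=r$, and so $\Tm(\rho,M,f)$.
\end{proof}

\subsection{From Values to Codes}

We first find a code for an arbitrary value, without regard to typing.
This is the only argument that uses induction on the terms of $\Sigma$.

\begin{lemma}\label{lem:code}
For every value $v$ there are $\rho$ and $\sigma$ with $\Vars(\rho)$ and
$\Tup(\rho,\sigma,v)$.
\end{lemma}
\begin{proof}
Say that $f$ is \emph{coded} if $\Vars(\rho)$ and $\Tm(\rho,M,f)$ for
some $\rho$ and $M$. Define \emph{atomically coded} in the same way with
$\At$. Finitely many coded values can be coded in a common environment,
by concatenating their environments and renaming with
Lemma~\ref{lem:subst}.

We first show that $f$ is coded if $f\at u_0$ is atomically coded after
opening the sort of $f$. Suppose that $\Vars(\rho_1)$ and
$\At(\rho_1,R,f\at u_0)$ hold in the scope. The length of $\rho_1$ may be
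taken outside. By induction on $p\leq|\rho_1|$, we construct an outside
list $\rho$ with $\Vars(\rho)$ and a renaming $\theta$ that carries
$(\rho_1)_{<p}$ to $\rho^+$ in the scope. For the step, we apply
Lemma~\ref{lem:values}(5) to $\rho_1(p)$. If it is an entry of
$\langle u_0\rangle$, we send $p$ to the position of that entry.
Otherwise we append the outside marked value to $\rho$, send $p$ to it,
and shift the references to $\langle u_0\rangle$ by one. At the end,
Lemma~\ref{lem:subst} gives $\At(\rho^+,R[\theta],f\at u_0)$. Hence
$\Tm(\rho,\lambda^n(R[\theta]),f)$.

Next we prove, in one group with a statement for each family $a$ of
$\Sigma$, that $[I,x]_{T_a}$ is atomically coded for all $I$ and
$x:a\,I$. The induction variable is $x$. It can be split, since its
indices are distinct flexible variables. In each case $x$ becomes
$h\,\vec z$, where $h$ is a constant of $\Sigma$ or a rigid variable.
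Every such variable comes with a mark, so in either event there is a head
value $g=[\sigma',h]$. Let $u=[\sigma',\vec z]$. The value to be coded is
then $g\at u$. Opening the sort of $u^{(k)}$ introduces variables
$\vec y$ and leads to a value whose last component is $z_k\,\vec y$. This
is a strict subterm of $h\,\vec z$, so a recursive call in the scope
shows that the value is atomically coded. By the previous paragraph,
$u^{(k)}$ is coded. We take a common environment for all the $u^{(k)}$,
append $g$ to it if $h$ is a variable, and fold $\At$.

The two parts together show that every value of nonempty sort is coded.
We apply this to the nonempty prefixes of $v$ and take a common
environment.
\end{proof}

The environment so obtained may list one variable several times. We
cannot decide whether it does, nor even state that it does not. The
following two lemmas therefore treat a repetition as a possible outcome.

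\begin{lemma}\label{lem:inj}
If $\Vars(\rho)$, $\Tm(\rho,M,f)$ and $\Tm(\rho,M',f)$, then $M=M'$ or
$\Dup(\rho)$.
\end{lemma}
\begin{proof}
We use induction on the size of $M$. Let $M=\lambda^n(h\,\vec M)$ and
$M'=\lambda^n(h'\,\vec M')$, and open the sort of $f$. Then
$\Vars(\rho^+)$ holds and $\rho^+(h)\at u=\rho^+(h')\at u'$ for the
values $u$ and $u'$ given by $\At$. By Lemma~\ref{lem:values}(3),
$\rho^+(h)=\rho^+(h')$ and $u=u'$. Distinct constants have values of
distinct sorts, and none of these values is marked. Hence $h=h'$ or
$\Dup(\rho^+)$. For each $k$, the induction hypothesis gives $M_k=M'_k$
or $\Dup(\rho^+)$. If $\Dup(\rho^+)$ arises, we conclude by
Lemma~\ref{lem:values}(4). Otherwise $M=M'$.
\end{proof}

\begin{lemma}\label{lem:typed}
Let $\rho\models\Gamma$ and $\Vars(\rho)$. If $v$ has sort $S$ and
$\Tup(\rho,\sigma,v)$, then $\Gamma\vdash\sigma:S$ or $\Dup(\rho)$.
\end{lemma}
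\begin{proof}
Proceeding one component at a time, it suffices to prove the following,
for all such $\rho$ and $\Gamma$: if $f$ has sort $T$,
$\Gamma\vdash\sigma:\Phi$ and $\Tup(\rho,(\sigma,M),f)$, then
$\Gamma\vdash(\sigma,M):T$ or $\Dup(\rho)$.

We use induction on the size of $M=\lambda^n(h\,\vec M)$ and open $T$. By
Lemma~\ref{lem:values}(4), we are done whenever $\Dup(\rho^+)$ arises, so
we follow only the other cases. We have $\Vars(\rho^+)$, and
Lemma~\ref{lem:extend} gives $\rho^+\models\Gamma^+$ and
$\Tup(\rho^+,\sigma^+,u_0)$. Let $h$ have sort $T'$ and parameters
$\sigma'$ in $\Gamma^+$. Unfolding $\At$ and using \eqref{eq:head}, we
obtain a $u$ with
\[
f\at u_0=\rho^+(h)\at u\qquad\mbox{and}\qquad
\Tup(\rho^+,(\sigma',\vec M),u).
\]
The induction hypothesis for $M_1,M_2,\ldots$ in turn gives
$\Gamma^+\vdash(\sigma',\vec M):(T')^\circ$. In particular,
$\vec N'[\sigma',\vec M]$ is defined, as is $\vec N[\sigma^+]$. The
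displayed equation gives $a'=a$ and, by \eqref{eq:index},
$\ind_{T'}(u)=\ind_T(u_0)$. By Lemma~\ref{lem:index}, this one value is
denoted both by $\vec N'[\sigma',\vec M]$ and by $\vec N[\sigma^+]$.
Lemma~\ref{lem:inj}, applied to each component, shows that the two tuples
are equal. We have now established all of \eqref{eq:typing}, so
$\Gamma\vdash(\sigma,M):T$ by $(\ast)$.
\end{proof}

\subsection{Reconstructing the Context}\label{ssec:contexts}

From here on we work in the world $W^+$. All the earlier lemmas can be
called, since $W^+\subseteq W^\circ$.

A \emph{raw context} $G$ is a number that codes a list of pairs
$(B,\sigma)$. Here $B\in W$, and $\sigma$ is a tuple of codes, of the
length of $\Phi_B$, over the variables declared by the earlier pairs. The
pair itself declares as many variables as $\Delta_B$ does. No typing is
required.

\begin{definition}
The relation $\Ctx(\rho,G)$ holds if $G$ is a raw context, $\Vars(\rho)$
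holds, and $\rho$ consists of one segment for each pair of $G$. The
segment for $(B,\sigma)$, starting at position $i$, must be
$\langle b\rangle$ for a value $b$ of sort $T_B$ such that
$\Tup(\rho_{<i},\sigma,b^{(0)})$; here $b^{(0)}$ is the prefix of sort
$\Phi_B$. A \emph{presentation} of $v$ is a triple $(\rho,G,\sigma)$ with
$\Ctx(\rho,G)$ and $\Tup(\rho,\sigma,v)$. The family $\Pres(v)$ says that
$v$ has a presentation.
\end{definition}

The extra parameter of an enriched block is thus a presentation of its
original parameters.

\begin{lemma}\label{lem:present}
Every value has a presentation.
\end{lemma}
\begin{proof}
Two pairs satisfying $\Ctx$ can be concatenated. We shift the variables
in the second raw context and use Lemma~\ref{lem:subst}.

We claim that every marked value $g$ occurs in some $\rho$ with
$\Ctx(\rho,G)$. Splitting the mark in $W^+$ produces an instance of some
$B^+$ such that $g$ is an entry of $\langle b\rangle$, where
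$b=[\Phi_B,\Delta_B]$. The instance provides marks for all the entries of
$\langle b\rangle$, and its parameter $e$ provides a presentation
$(\rho_1,G_1,\sigma_1)$ of $b^{(0)}$. We take
$\rho=\rho_1\cdot\langle b\rangle$ and append $(B,\sigma_1)$ to $G_1$.

Given $v$, Lemma~\ref{lem:code} yields $\Vars(\rho_0)$ and
$\Tup(\rho_0,\sigma_0,v)$. By induction along $\rho_0$, using the claim
and concatenation, we obtain $\Ctx(\rho,G)$ and a renaming $\theta$ that
carries $\rho_0$ to $\rho$. Then $(\rho,G,\sigma_0[\theta])$ is a
presentation of $v$.
\end{proof}

\begin{lemma}\label{lem:merge}
If $(\rho,G,\sigma)$ is a presentation of $v$ and $\Dup(\rho)$ holds,
then $v$ has a presentation with a shorter environment.
\end{lemma}
\begin{proof}
We first show that if $b$ and $b'$ are marked values of sort $T_B$ and
$b^{(k)}=b'^{(k)}$ for some $k\geq1$, then $b=b'$. In $W^+$, the only
mark for a value of sort $T_B$ is the last one in $B^+$. Splitting the
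two marks thus exhibits $b$ and $b'$ as the values of two designated
instances of $B^+$. Splitting $b^{(k)}=b'^{(k)}$ equates their $k$th
variables, and step (c) identifies the instances and their parameters.

Now consider two equal entries of $\rho$ at different positions. Their
common sort determines a block $B$ and an offset $k$. They must therefore
lie at offset $k$ in two different segments $\langle b\rangle$ and
$\langle b'\rangle$ for $B$. The values $b$ and $b'$ are the last entries
of these segments, so they are marked. Hence $b=b'$ and the segments are
equal.

We delete the later segment and its pair in $G$. Let $\theta$ send the
deleted positions to the corresponding ones in the earlier segment, and
every other position to its new place. Then $\theta$ carries $\rho$ to
the new environment. It also carries the prefix before each surviving
segment to the new prefix before that segment. Applying $\theta$ to
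$\sigma$, and its restrictions to the surviving tuples of $G$, gives the
required presentation by Lemma~\ref{lem:subst}.
\end{proof}

\begin{lemma}\label{lem:reflect}
For every value $v$ of sort $S$ there are $\rho$, $G$ and $\sigma$ such
that $G$ codes a $W$-context, $\rho\models G$, $G\vdash\sigma:S$ and
$\Tup(\rho,\sigma,v)$.
\end{lemma}
\begin{proof}
We first show that $\Ctx(\rho,G)$ implies that either $\Dup(\rho)$ holds,
or $G$ is a $W$-context and $\rho\models G$. We prove this for the
initial parts of $G$ and $\rho$ by induction on the number of pairs. Let
the next pair be $(B,\sigma')$, starting at position $i$.
Lemma~\ref{lem:typed} gives either $\Dup(\rho_{<i})$, and hence
$\Dup(\rho)$, or the fact that $\sigma'$ has type $\Phi_B$ in the part
treated so far. In the second case Lemma~\ref{lem:extend} completes the
step.

By Lemma~\ref{lem:present}, $v$ has a presentation $(\rho,G,\sigma)$. We
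argue by induction on $|\rho|$. The first paragraph and
Lemma~\ref{lem:typed} show that either this presentation has the required
properties or $\Dup(\rho)$ holds. In the second case we use
Lemma~\ref{lem:merge} and the induction hypothesis.
\end{proof}

\section{The Completeness of the Proof System}\label{sec:complete}

We can now assemble the main results. The first reduces an arbitrary
meta-theorem to a statement about numbers.

\begin{theorem}\label{th:reduction}
For every signature $\Sigma$, world $W$ and statement $\varphi$, there is
a simple proof of $\varphi$ in $W$ from $\varphi^\#$. In particular,
$\varphi$ is valid in $W$ if and only if it has a proof from one true
$\Pi_2$ sentence of arithmetic.
\end{theorem}
\begin{proof}
We use the extension and the enrichment $W^+$ of
Section~\ref{sec:codes}. The statements
$\forall\Phi_B.\,\exists e{:}\Pres([\Phi_B])$ that
Definition~\ref{def:proof} requires follow from Lemma~\ref{lem:present}.

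To derive $\seq{\Delta_\varphi}{\Theta_\varphi}$ in $W^+$, we apply
Lemma~\ref{lem:reflect} to $v=[\Delta_\varphi]$ and obtain $\rho$, $G$
and $\sigma$. A call to the axiom gives a tuple of codes $\tau$ with
$G\vdash(\sigma,\tau):T_\varphi$. Applying Lemma~\ref{lem:eval} to the
components of $\tau$ in turn gives a value of sort $T_\varphi$ with
prefix $v$. Splitting shows that this value is
$[\Delta_\varphi,\tau']$ for some LF terms $\tau'$ of type
$\Theta_\varphi$, which we return.

For the second claim, $\varphi^\#$ is true if $\varphi$ is valid. The
converse is given by Theorem~\ref{th:sound}.
\end{proof}

\begin{theorem}\label{th:main}
For every signature $\Sigma$, world $W$ and statement $\varphi$:
\begin{enumerate}
\item $\varphi$ has a proof in $W$ if and only if
$\IS2\vdash\varphi^\#$;
\item $\varphi$ has a simple proof in $W$ if and only if
$\PRA\vdash\varphi^\#$.
\end{enumerate}
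\end{theorem}
\begin{proof}
The forward directions are Theorem~\ref{th:sound}. For the converses, we
replace the axiom in Theorem~\ref{th:reduction} by the development given
by Lemma~\ref{lem:fast} or Lemma~\ref{lem:arith}, respectively.
\end{proof}

Stronger theories are captured by adding numerical lemmas.

\begin{theorem}\label{th:relative}
For every signature $\Sigma$, world $W$ and statement $\varphi$:
\begin{enumerate}
\item If $\mathsf U$ is a theory extending $\IS2$, then
$\mathsf U\vdash\varphi^\#$ if and only if $\varphi$ has a proof in $W$
from a $\Pi_2$ theorem of $\mathsf U$.
\item For $n\geq2$, $\IS n\vdash\varphi^\#$ if and only if $\varphi$ has
a proof in $W$ from the totality of some $F_\alpha$ with
$\alpha<\omega_n$. The same holds for $\PA$ with $\alpha<\varepsilon_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Theorems~\ref{th:reduction}
and~\ref{th:sound}. In the second, the forward direction follows from
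(A3), Lemma~\ref{lem:arith} and Theorem~\ref{th:reduction}. The converse
follows from the first part, since $\IS n$ proves the totality of each
$F_\alpha$ with $\alpha<\omega_n$~\cite{sommer}. The claim for $\PA$ is
obtained by taking the union over $n$.
\end{proof}

Theorem~\ref{th:main} also shows that the class of provable statements is
insensitive to the details of \sys. Suppose that we add stronger
unification, further forms of splitting, or a more permissive termination
test based on primitive recursive measures in $\omega^k$. As long as
$\IS2$ proves each resulting instance of $(\dagger)$,
Theorem~\ref{th:sound} continues to hold. The additions then prove no new
statements.

As an illustration, consider LF encodings of logical theories whose
adequacy is provable in $\PRA$. The consistency of such a theory is a
statement in the closed world: every proof of falsehood yields an
inhabitant of an empty type. By Theorem~\ref{th:main}, the consistency of
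$\IS1$ has a proof in \sys, because it is a theorem of
$\IS2$~\cite{hp}. By the second incompleteness theorem, the consistency
of $\IS2$ has none, whatever auxiliary judgements are introduced.

\section{Related Work and Conclusion}\label{sec:conclusion}

We have shown that case analysis and lexicographic structural recursion
prove exactly those $\forall\exists$ properties of LF specifications that
$\IS2$ proves, and that every other valid property needs only a numerical
lemma. The second result is a relative completeness theorem in the spirit
of Cook's for Hoare logic~\cite{cook}.

The calculus \sys\ is modelled on Sch\"urmann's $M_2^+$, for which he
proved soundness~\cite{schurmann}. Wang and Nadathur~\cite{wn} translate
Twelf's totality checking into explicit proofs of this kind for the
closed world without lemmas. Our theorems concern the calculus defined
here, and we make no claim about the particular algorithms in the Twelf
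implementation. In Twelf itself, the cases for variables are usually
written as clauses within blocks, and the passage from an enriched world
back to the original one is argued outside the system. We have made that
passage part of the notion of proof, and Theorem~\ref{th:enrich} shows
why it is needed. It plays no role for the closed world.

The appearance of $\IS2$ and its ordinal $\omega^{\omega^\omega}$ is to
be expected from earlier work. For numerical functions, the connection
between nested lexicographic recursion and ordinal recursion is
classical~\cite{tait}. Sarnat~\cite{sarnat} analyzes Twelf-style
induction in terms of such ordinals, and Sarnat and
Sch\"urmann~\cite{lpi} propose lexicographic path induction as a way to
go beyond it. Theorem~\ref{th:sound} and Lemma~\ref{lem:fast} follow
these ideas. What is new is Theorem~\ref{th:reduction}, which turns a
calibration of induction into a characterization of the provable
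statements over all higher-order, dependently typed signatures and all
regular worlds.

The closest precursor of Section~\ref{sec:codes} is Crary's method of
explicit contexts~\cite{crary}. It converts between implicit and explicit
contexts for a given object language, and it uses hypotheses that
identify variables in the way our marks do. The structural logical
relations of Sch\"urmann and Sarnat~\cite{slr} similarly overcome the
lack of quantifier alternation for a class of arguments. Our construction
applies uniformly to every signature and ends in purely numerical data.
To make this possible in an open world, it replaces a test for the
equality of variables by the merging argument of
Lemmas~\ref{lem:typed}--\ref{lem:reflect}.

Nadathur and Southern~\cite{ns} contrast \logic\ with Twelf in terms of
quantifier structure and quantification over contexts. These features
allow more properties to be stated, and they can make proofs far more
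natural than the ones constructed here. Our results show that a logic
with such features can prove additional $\forall\exists$ statements only
by proving additional $\Pi_2$ facts of arithmetic. The soundness argument
in \cite{ns} proceeds by inductions on syntax and on heights. One would
therefore expect it to be formalizable in $\PA$ for each derivation whose
case analyses use pattern unification, as in Adelfa~\cite{adelfa}. We
have not carried out that formalization. Given it,
Theorem~\ref{th:relative} would convert every such proof of a statement
into a proof in \sys\ from the totality of a single $F_\alpha$ with
$\alpha<\varepsilon_0$.

\begin{thebibliography}{99}

\bibitem{abel} A.~Abel. Normalization for the simply-typed
lambda-calculus in Twelf. In \emph{Logical Frameworks and Meta-Languages
(LFM 2004)}, ENTCS 199, 2008.

\bibitem{beklemishev} L.~D. Beklemishev. Induction rules, reflection
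principles, and provably recursive functions. \emph{Annals of Pure and
Applied Logic}, 85(3), 1997.

\bibitem{cook} S.~A. Cook. Soundness and completeness of an axiom system
for program verification. \emph{SIAM Journal on Computing}, 7(1), 1978.

\bibitem{crary} K.~Crary. Explicit contexts in LF. In \emph{Logical
Frameworks and Meta-Languages: Theory and Practice (LFMTP 2008)}, ENTCS
228, 2009.

\bibitem{ferreira} F.~Ferreira. A simple proof of Parsons' theorem.
\emph{Notre Dame Journal of Formal Logic}, 46(1), 2005.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of
First-Order Arithmetic}. Springer, 1993.

\bibitem{hhp} R.~Harper, F.~Honsell, and G.~Plotkin. A framework for
defining logics. \emph{Journal of the ACM}, 40(1), 1993.

\bibitem{hl} R.~Harper and D.~R. Licata. Mechanizing metatheory in a
logical framework. \emph{Journal of Functional Programming}, 17(4--5),
2007.

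\bibitem{miller} D.~Miller. Unification under a mixed prefix.
\emph{Journal of Symbolic Computation}, 14(4), 1992.

\bibitem{ns} G.~Nadathur and M.~Southern. A logic for reasoning about LF
specifications. arXiv:2107.00111, 2021.

\bibitem{paris} J.~B. Paris. A hierarchy of cuts in models of arithmetic.
In \emph{Model Theory of Algebra and Arithmetic}, Lecture Notes in
Mathematics 834. Springer, 1980.

\bibitem{parsons} C.~Parsons. On $n$-quantifier induction. \emph{Journal
of Symbolic Logic}, 37(3), 1972.

\bibitem{twelf} F.~Pfenning and C.~Sch\"urmann. System description:
Twelf, a meta-logical framework for deductive systems. In
\emph{CADE-16}, 1999.

\bibitem{pientka} B.~Pientka. Verifying termination and reduction
properties about higher-order logic programs. \emph{Journal of Automated
Reasoning}, 34(2), 2005.

\bibitem{beluga} B.~Pientka and J.~Dunfield. Beluga: A framework for
programming and reasoning with deductive systems. In \emph{IJCAR}, 2010.

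\bibitem{rp} E.~Rohwedder and F.~Pfenning. Mode and termination checking
for higher-order logic programs. In \emph{ESOP}, 1996.

\bibitem{sarnat} J.~Sarnat. \emph{Syntactic Finitism in the Metatheory of
Programming Languages}. PhD thesis, Yale University, 2010.

\bibitem{lpi} J.~Sarnat and C.~Sch\"urmann. Lexicographic path induction.
In \emph{Typed Lambda Calculi and Applications}, 2009.

\bibitem{schurmann} C.~Sch\"urmann. \emph{Automating the Meta Theory of
Deductive Systems}. PhD thesis, Carnegie Mellon University, 2000.
CMU-CS-00-146.

\bibitem{coverage} C.~Sch\"urmann and F.~Pfenning. A coverage checking
algorithm for LF. In \emph{TPHOLs}, 2003.

\bibitem{slr} C.~Sch\"urmann and J.~Sarnat. Structural logical relations.
In \emph{LICS}, 2008.

\bibitem{sommer} R.~Sommer. Transfinite induction within Peano
arithmetic. \emph{Annals of Pure and Applied Logic}, 76(3), 1995.

\bibitem{adelfa} M.~Southern and G.~Nadathur. Adelfa: A system for
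reasoning about LF specifications. In \emph{LFMTP}, 2021.
arXiv:2107.07666.

\bibitem{tait} W.~W. Tait. Nested recursion. \emph{Mathematische
Annalen}, 143, 1961.

\bibitem{wn} Y.~Wang and G.~Nadathur. Towards extracting explicit proofs
from totality checking in Twelf. In \emph{LFMTP}, 2013. arXiv:1307.1738.

\end{thebibliography}

\end{document}
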